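\documentclass[aps,pre,reprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\no}{\mathrm{no}}

\begin{document}

\title{Work of an information engine from its protocol probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The work extracted by an information engine is bounded by $\Delta I=I-I_u$, the information minus its unavailable part, which can be obtained from the probabilities of the feedback protocols. This bound is generally not saturated, and it degrades quickly with measurement noise. We show how to close the gap. For general systems and detectors, we derive the optimal upper and lower bounds on the work given $I$, $I_u$ and the work distribution without feedback. The upper bound improves on $\Delta I$, and the first-passage engine of Archambault \emph{et al.}\ saturates it at all parameter values. For harmonic traps with Gaussian noise, we lower it further by an explicit noise term. Finally, a family of fluctuation theorems that interpolates between the forward and reverse processes turns the bound into an equality at any noise level: the work saved by feedback is the slope of an efficacy. We give the experiment that measures this slope for any feedback on a harmonic trap, and for a single quench of any potential.
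\end{abstract}

\maketitle

A demon that watches a small system can draw work from a single heat bath, and the second law survives only if its information enters the balance~\cite{PHS,Toyabe}. Sagawa and Ueda expressed this balance through the mutual information and the transfer entropy, and introduced the efficacy $\gamma$ of the feedback~\cite{SU10,SU12}. Ashida \emph{et al.}~\cite{Ashida} noticed that a part $I_u$ of the information $I$ is unavailable for work. For error-free measurements they obtained
\begin{equation}\label{eq:old}
\mean{e^{u-\Delta I}}=1,\qquad \mean{u}\le\mean{\Delta I},
\end{equation}
with $\Delta I=I-I_u$ and $u\equiv-w+\Delta F$. Here $w$ is the work done on the system, $\Delta F$ is the free energy change, and energies are in units of $k_BT$. Equation~\ref{eq:old} is related to the coarse-grained dissipation bound of Ref.~\cite{KPV}, and was extended to noisy measurements by Potts and Samuelsson~\cite{Potts} (see Ref.~\cite{Almanza} for a different extension).

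Archambault \emph{et al.}~\cite{Arch} made Eq.~\ref{eq:old} practical for rapid sampling by defining $I$ and $I_u$ from the probabilities of protocols. They also proved that $\mean{e^{u}}=\mean{e^{\Delta I}}$, and found the bound nearly saturated in an engine triggered by first passage. Noise spoils this agreement. Ruiz-Pino, Bellon and Prados~\cite{RBP} recently compared the bounds given by $\Delta I$, by the transfer entropy and by the Markovian mutual information~\cite{RP} in a noisy engine. None of the three is always the best, and $\Delta I$ deteriorates the fastest.

In this Letter we improve Eq.~\ref{eq:old} in three steps. First, using $I$ and $I_u$ separately instead of their difference, we obtain optimal bounds on both sides of the work (Eq.~\ref{eq:window}). Second, we isolate and remove the part of the gap caused by Gaussian noise (Eq.~\ref{eq:gauss}). Third, we embed the two fluctuation theorems of Ref.~\cite{Arch} in a continuous family, which gives the work exactly for any noise:
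\begin{equation}\label{eq:slope}
\mean{-w+\Delta F}=\gamma'(0)-\mean{W}.
\end{equation}
Here $W$ is the mean work that a protocol dissipates without feedback. The function $\gamma(s)$ is a sum of protocol probabilities, which goes from $\gamma(0)=1$ to the usual efficacy at $s=1$. The proofs are given in the End Matter (EM).

Our main example is the engine of Ref.~\cite{Arch}. A Brownian particle is in equilibrium in $U_A=\frac12(x+L)^2$, and its position is sampled at times $t_0,t_1,\dots$. At the first time $t_k$ at which $x>h$, the potential is switched to $U_B=\frac12(x-L)^2$. The extracted work is $u=2Lx(t_k)$.

More generally, we consider a system that starts in equilibrium and is driven by one of finitely many protocols $\Lambda_k$. A demon selects the protocol causally, from a record that may be noisy or delayed. The measurement does not disturb the system. Let $\ell_k(X)\in[0,1]$ be the probability that the demon, watching the trajectory $X$, selects $k$. Let $Q_k>0$ be the probability of $k$. Let $Q_k^R$ be the probability that the demon selects $k$ when the reverse protocol $\Lambda_k^\dagger$ is run without feedback and the record is played to it backwards. As in Ref.~\cite{Potts}, the response of the sensor is assumed to be invariant under time reversal. Then
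\begin{equation}\label{eq:basic}
\begin{gathered}
Q_k=\mean{\ell_k}_\no,\qquad Q_k^R=\mean{\ell_k\,e^{u}}_\no,\\
Q_k\mean{f(u)}_k=\mean{\ell_k\,f(u)}_\no
\end{gathered}
\end{equation}
for any function $f$. Here $\mean{\cdot}_\no$ is the average under $\Lambda_k$ without feedback, and $\mean{\cdot}_k$ is the average with feedback, conditioned on $k$. We assume that $\mean{|u|}_\no<\infty$ and write $W_k=-\mean{u}_\no$. The informations of Ref.~\cite{Arch} are $I(k)=-\ln Q_k$ and $I_u(k)=-\ln Q_k^R$. If $k$ labels the whole record, they are those of Refs.~\cite{Ashida,Potts}.

Equation~\ref{eq:old} follows from Eq.~\ref{eq:basic} and the positivity of $\ell_k$. It ignores the fact that $\ell_k\le1$: a demon cannot select a value of the work more often than the bath supplies it. To use this constraint, rank the realizations of $\Lambda_k$ without feedback by increasing $u$. Let $u_k(p)$ be the value at rank $p\in(0,1)$, that is, the quantile function. We call an interval of ranks a \emph{window}. There exist windows $\mathcal A_k$ and $\mathcal B_k$ such that
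\begin{equation}\label{eq:AB}
\begin{aligned}
|\mathcal A_k|&=Q_k, & \int_{\mathcal A_k}e^{u_k}dp&=Q_k^R,\\
|\mathcal B_k|&=1-Q_k, & \int_{\mathcal B_k}e^{u_k}dp&=1-Q_k^R .
\end{aligned}
\end{equation}
Our first result is
\begin{equation}\label{eq:window}
\int_{\mathcal B_k^c}\frac{u_k\,dp}{Q_k}\le\mean{u}_k\le\int_{\mathcal A_k}\frac{u_k\,dp}{Q_k}\le\Delta I(k),
\end{equation}
where $\mathcal B_k^c$ is the complement of $\mathcal B_k$ in $(0,1)$. The proof is an application of the generalized Neyman--Pearson lemma~\cite{DW}, or equivalently of Markov's moment problem~\cite{KN}.

Both bounds are optimal. For any data $\{u_k,Q_k,Q_k^R\}$ that an engine can produce, we construct in the EM an engine that attains all the upper bounds, and another that attains all the lower bounds. The last inequality in Eq.~\ref{eq:window} is strict whenever the work has a continuous distribution without feedback. If this distribution has a density bounded by $\rho_k$, then
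\begin{equation}\label{eq:sinh}
\mean{u}_k\le\Delta I(k)-\ln\frac{\sinh\theta_k}{\theta_k},\qquad
\theta_k=\frac{e^{-I(k)}}{2\rho_k}.
\end{equation}
A probable protocol therefore cannot saturate Eq.~\ref{eq:old} if its work is broadly distributed without feedback.

Equation~\ref{eq:window} needs one input that Eq.~\ref{eq:old} does not, the work distribution without feedback. This is a property of the working medium, independent of the detector. For the engine of Ref.~\cite{Arch} it is a Gaussian of mean $-2L^2$ and variance $4L^2$, so no new measurement is needed. The immediate trigger $k=0$ selects exactly the highest ranks. Hence $\mathcal A_0=\mathcal B_0^c$, and both bounds equal the work:
\begin{equation}\label{eq:k0}
\mean{u}_0=2L\left[\frac{\varphi(h+L)}{\Phi(-h-L)}-L\right],
\end{equation}
where $\varphi$ and $\Phi$ are the standard normal density and distribution function. For $k>0$, in the rapid-sampling limit of Ref.~\cite{Arch}, $\mean{u}_k=\Delta I(k)=2Lh$, and our upper bound lies between these two equal values. It is thus saturated for all $L$ and $h$. By comparison, $\Delta I(0)=\ln[\Phi(L-h)/\Phi(-L-h)]$. At $h=0$ only $k=0$ yields work. For $L=1$ the two formulas then give $\mean{u}_0\simeq1.05$ and $\Delta I(0)\simeq1.67$, and the ratio $\mean{\Delta I}/\mean{u}$ diverges as $L\to\infty$.

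We now turn to noise. Consider a harmonic trap $\frac12(x-\lambda)^2$ with any damping, and let $C(t)$ be the equilibrium autocorrelation of $x$, with $C(0)=1$. A protocol moves the center $\lambda$ by steps $d_j$ at times $\tau_j$. There may be any number of steps, and the particle need not relax between them. Without feedback, $u$ is Gaussian with mean $-W_k$ and variance $2W_k$, and its covariance with $x(t)$ is $b_k(t)$, where
\begin{equation}\label{eq:Wb}
\begin{aligned}
W_k&=\tfrac12\sum_{i,j}d_id_j\,C(\tau_i-\tau_j),\\
b_k(t)&=\sum_j d_j\,C(t-\tau_j).
\end{aligned}
\end{equation}
Suppose that the selection of $k$ depends, in an arbitrary way, on readings $y_n=x(t_n)+\eta_n$. The noise $\eta$ is Gaussian, independent of the system, with covariance matrix $\mathsf N$. With $\mathsf C_{mn}=C(t_m-t_n)$ and $\mathbf b_n=b_k(t_n)$, define
\begin{equation}\label{eq:aR}
a_k^2=\mathbf b^T(\mathsf C+\mathsf N)^{-1}\mathbf b,\qquad R_k=W_k-\tfrac12a_k^2 .
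\end{equation}
Thus $2R_k$ is the variance of the work that the readings leave unresolved. Our second result is, for $a_k>0$,
\begin{equation}\label{eq:gauss}
\mean{u}_k\le a_k\frac{\varphi(g_1)-\varphi(g_2)}{Q_k}-W_k<\Delta I(k)-R_k,
\end{equation}
where $g_1<g_2$, possibly infinite, solve
\begin{equation}\label{eq:g12}
\begin{aligned}
\Phi(g_2)-\Phi(g_1)&=Q_k,\\
\Phi(g_2-a_k)-\Phi(g_1-a_k)&=Q_k^R .
\end{aligned}
\end{equation}
For any other detector, the same formulas hold with $a_k^2=2W_k$ and $R_k=0$, and give Eq.~\ref{eq:window} in closed form.

Equation~\ref{eq:gauss} identifies a mechanism for the kind of degradation reported in Ref.~\cite{RBP}. Whatever the decision rule, $\Delta I(k)$ exceeds the work by at least $R_k$, and $R_k$ grows with the noise up to the full dissipation $W_k$. Earlier Gaussian corrections to the Jarzynski equality concern errors in the measured work~\cite{GLL,WSB}. Here the correction applies to the true work.

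For example, let the trap be switched when a single reading exceeds a threshold. Then $g_2=\infty$, and the first inequality in Eq.~\ref{eq:gauss} is an equality at every noise level. With the threshold at $-L$, the work is $a_k\sqrt{2/\pi}-2L^2$, which becomes negative at strong noise, whereas $\Delta I=\ln[2\Phi(a_k)]$ stays positive. Equality also holds for a noisy first-passage engine that is triggered by the filtered estimate of the position, as in Ref.~\cite{Saha}, when the overshoot of the threshold is negligible (see EM).

To treat arbitrary noise, we interpolate between the forward and reverse processes. Define
\begin{equation}\label{eq:Ps}
P_s(X|\Lambda_k)=\frac{e^{su}P_\no(X|\Lambda_k)}{Z_k(s)},\quad Z_k(s)=\mean{e^{su}}_\no .
\end{equation}
At $s=0$ this is the forward process without feedback. At $s=1$ it is the reverse process played backwards. Let $Q_k(s)$ be the probability that the demon, watching this process without acting on it, selects $k$. We set
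\begin{equation}\label{eq:DIs}
\Delta I_s(k)=\ln\frac{Z_k(s)Q_k(s)}{Q_k},\qquad \gamma(s)=\sum_kQ_k(s).
\end{equation}
Our third result is the family of fluctuation theorems
\begin{equation}\label{eq:FTs}
\mean{e^{su-\Delta I_s}}=1,\qquad \mean{e^{su}}=\mean{e^{\Delta I_s}},
\end{equation}
whose members at $s=1$ are the two theorems of Ref.~\cite{Arch}. The second one determines the whole work distribution. For $s'<0<s\le1$, provided that $Z_k(s')$ is finite,
\begin{equation}\label{eq:chain}
\frac{\Delta I_{s'}(k)}{s'}\le\mean{u}_k\le\frac{\Delta I_s(k)}{s}\le\Delta I(k).
\end{equation}
Both bounds converge monotonically to $\mean{u}_k$ as $s,s'\to0$, and the limit is Eq.~\ref{eq:slope}.

Bounds based on the convexity of a generating function are standard~\cite{Guarnieri}, and Eq.~\ref{eq:Ps} would be of no use if one had to reweight trajectories by their work. The point is that $P_s$ can be produced in the laboratory. Then $Q_k(s)$ is obtained by counting the decisions of the unmodified demon, with no measurement of work and no model of the noise. There are two broad cases.

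(i) \emph{A single quench of any potential, with any triggering rule.} Equilibrate the system in $(1-s)U_A+sU_B$, release it into $U_A$, and play the record backwards to the demon. Here $Z_k(s)$ is a ratio of equilibrium partition functions. For the engine of Ref.~\cite{Arch}, one repeats the reverse experiment with the trap initially centered at $(2s-1)L$ instead of $L$.

(ii) \emph{Any feedback on a harmonic trap.} Run $\Lambda_k$ without feedback, with the detector displaced by $-s\,b_k(t)$. Here $Z_k(s)=e^{-s(1-s)W_k}$. No reverse experiment is needed, even at $s=1$. Alternatively, one can leave the detector in place and modify the motion of the trap (Eq.~\ref{eq:drive}).

For the demons used in experiments we can also control the error at finite $s$. Consider a harmonic trap and readings $y_n=x(t_n)+\eta_n$, where the noise is independent of the system and has a log-concave law, for instance Gaussian, uniform or zero. Suppose that each $k$ corresponds to a convex set of readings, as it does for first passage and for a sequence of threshold tests. Then, for $0<s\le1$,
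\begin{equation}\label{eq:convex}
\frac{\Delta I_s(k)}{s}-sW_k\le\mean{u}_k\le\frac{\Delta I_s(k)}{s}.
\end{equation}
At $s=1$ this is a converse to Eq.~\ref{eq:old}. Such a demon extracts at most $\mean{\Delta I}$, but it saves at least $\mean{\Delta I}$ compared with the same protocols run without feedback.

Equation~\ref{eq:convex} covers the continuously running engine of Ref.~\cite{RBP}. There, the trap is placed at $\pm L$ every $\Delta t$, according to the sign of a reading with uniform noise. For a run of $M$ cycles we obtain
\begin{equation}\label{eq:rate}
0\le\frac{\mean{\Delta I_s}/s-\mean{-w}}{M}\le2sL^2\sum_{j=-\infty}^{\infty}|C(j\Delta t)| .
\end{equation}
The right side depends neither on the noise nor on $M$. For small enough $s$, our bound is therefore tighter than each of the three bounds compared in Ref.~\cite{RBP}, unless that bound is already exact.

We have shown that protocol probabilities constrain the work more strongly than through $\Delta I$ alone, and that they determine it once the reverse experiment is made adjustable. Two limitations remain. For several quenches of an anharmonic potential, Eqs.~\ref{eq:window} and \ref{eq:FTs} still hold, but $P_s$ must be generated by a driven process computed from a model of the dynamics~\cite{CT}. Moreover, estimating $Q_k(s)$ at small $s$, or for long sequences of protocols, requires many runs, and we have not analyzed this statistical cost. The experiments of Refs.~\cite{Arch,RBP} appear well suited to a test.

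\setcounter{equation}{0}
\renewcommand{\theequation}{EM\arabic{equation}}
\begin{center}\large\textbf{End Matter}\end{center}

\section{Selection of trajectories by a noisy demon}

Equation~\ref{eq:basic} is known~\cite{SU12,Potts,Arch}, and we recall its origin. Fix the sensor noise and any random numbers used by the demon, which then becomes deterministic. By causality, a trajectory on which it selects $k$ is generated by the same transition probabilities as under the fixed protocol $\Lambda_k$. Averaging over the noise gives
\begin{equation}
P_{\rm FB}(X,k)=\ell_k(X)\,P_\no(X|\Lambda_k).
\end{equation}
This yields the first and third relations of Eq.~\ref{eq:basic}. The second follows from the time-reversal symmetry of the sensor and from Crooks's theorem~\cite{Crooks},
\begin{equation}
P^R_\no(X^\dagger|\Lambda_k^\dagger)=e^{u}P_\no(X|\Lambda_k),
\end{equation}
which also gives $\mean{e^u}_\no=1$.

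\section{Derivation of Eqs.~\ref{eq:window} and \ref{eq:sinh}}

We drop the index $k$ and assume $0<Q<1$, the case $Q=1$ being immediate. For $p$ uniform on $(0,1)$, the nondecreasing function $u(p)$ has the law of $u$ without feedback. Let $\ell(p)\in[0,1]$ be the average of $\ell_k(X)$ without feedback, conditioned on $u=u(p)$. With all integrals taken over $p$, Eq.~\ref{eq:basic} becomes
\begin{equation}\label{eq:moments}
\int\ell=Q,\quad\int\ell e^u=Q^R,\quad\int\ell u=Q\mean{u}_k .
\end{equation}

We first prove that the window exists. Let $\chi_q$ be the indicator of $[q,q+Q]$, for $0\le q\le1-Q$. The function $G(q)=\int\chi_qe^u$ is continuous. With $c=u(1-Q)$, we have at every $p$
\begin{equation}\label{eq:top}
(\chi_{1-Q}-\ell)(e^u-e^c)\ge0 .
\end{equation}
Since $\int(\chi_{1-Q}-\ell)=0$, integration gives $G(1-Q)\ge Q^R$. In the same way $G(0)\le Q^R$. Hence $G(q)=Q^R$ for some $q$, which defines $\mathcal A$. We write $\chi=\chi_q$.

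Suppose that $0<q<1-Q$, so that $u_1=u(q)$ and $u_2=u(q+Q)$ are finite. Choose $\alpha$ and $\beta$ such that
\begin{equation}
\psi(u)=u-\alpha-\beta e^u
\end{equation}
vanishes at $u_1$ and $u_2$, with a double zero if they coincide. Then $\beta>0$ and $\psi$ is concave. It is therefore nonnegative inside the window, where $\chi-\ell\ge0$, and nonpositive outside, where $\chi-\ell\le0$. Thus
\begin{equation}
0\le\int(\chi-\ell)\psi=\int(\chi-\ell)u,
\end{equation}
because $\chi$ and $\ell$ have the same integrals against $1$ and $e^u$. This is the upper bound.

If $q=1-Q$, the left side of Eq.~\ref{eq:top} has zero integral. Then $\ell=\chi$ almost everywhere on the set $u\ne c$, so $\int(\chi-\ell)(u-c)=0$ and the upper bound is an equality. The case $q=0$ is analogous.

The function $1-\ell$ also takes values in $[0,1]$, and its integrals against $1$ and $e^u$ are $1-Q$ and $1-Q^R$. The same argument gives the window $\mathcal B$ and the inequality $\int(1-\ell)u\le\int_{\mathcal B}u$, which is the lower bound.

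Let an overline denote the average over $\mathcal A$. Jensen's inequality gives
\begin{equation}
\overline u\le\ln\overline{e^u}=\ln(Q^R/Q)=\Delta I,
\end{equation}
strictly unless $u$ is constant on $\mathcal A$. This completes the proof of Eq.~\ref{eq:window}.

If the density of $u$ is at most $\rho$, then $v(p)=u(p)-p/\rho$ is nondecreasing. Two nondecreasing functions of $p$ are nonnegatively correlated, so
\begin{equation}
\overline{e^u}\ge\overline{e^{p/\rho}}\;\overline{e^{v}}
\ge\frac{\sinh\theta}{\theta}\,e^{\overline p/\rho}e^{\overline v}
=\frac{\sinh\theta}{\theta}\,e^{\overline u},
\end{equation}
with $\theta=Q/2\rho$. Taking logarithms gives Eq.~\ref{eq:sinh}.

\section{Engines that attain the bounds}

Take a particle on a ring of unit length, in a flat potential. Divide the ring into arcs of lengths $Q_k$. The demon finds without error which arc contains the particle. If it is arc $k$, it switches on the potential
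\begin{equation}
U_k(x)=-u_k(x+c_k\bmod1).
\end{equation}
Since $\int e^{u_k}dp=1$, we have $\Delta F=0$ and $u=u_k(x+c_k\bmod 1)$. Without feedback, $u$ has the prescribed law for any shift $c_k$.

Choose $c_k$ so that arc $k$ is mapped onto $\mathcal A_k$. By Eq.~\ref{eq:AB}, the forward and reverse probabilities of $k$ are $Q_k$ and $Q_k^R$, and the upper bound is attained for every $k$. The set $\mathcal B_k^c$ is also an arc of the ring, with the same two probabilities. Mapping arc $k$ onto it attains every lower bound.

\section{Work distribution in a harmonic trap}

The dynamics is linear, and by the fluctuation-dissipation theorem the response to a unit step of $\lambda$ is $1-C(t)$. Under a fixed protocol with initial center $\lambda_0$,
\begin{equation}\label{eq:x}
x(t)=\xi(t)+\lambda_0+\sum_{\tau_j<t}d_j\,[1-C(t-\tau_j)],
\end{equation}
where $\xi$ is the centered stationary Gaussian process of covariance $C$. Step $j$ extracts the work $d_j[x(\tau_j)-\lambda_j^--d_j/2]$, where $\lambda_j^-$ is the center just before the step. Inserting Eq.~\ref{eq:x} and using $\Delta F=0$, we find
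\begin{equation}\label{eq:u}
u=\sum_jd_j\,\xi(\tau_j)-W_k .
\end{equation}
Equation~\ref{eq:Wb} and $Z_k(s)=e^{-s(1-s)W_k}$ follow. For a smooth protocol, the sums become integrals over $d\lambda$.

\section{Derivation of Eq.~\ref{eq:gauss}}

Without feedback, $u$ and the vector $\mathbf y$ of readings are jointly Gaussian. Write
\begin{equation}
u=-W+ag+r,\quad ag=\mathbf b^T(\mathsf C+\mathsf N)^{-1}(\mathbf y-\mean{\mathbf y}_\no).
\end{equation}
The variable $g$ is standard normal. The remainder $r$ is centered and uncorrelated with $\mathbf y$, hence independent of it. Its variance is $2W-a^2=2R$.

The demon selects $k$ with a probability $\tilde\ell(\mathbf y)$ that depends only on the readings, and $\ell_k(X)$ is its average over the noise. We can therefore average over $r$ in Eq.~\ref{eq:basic}. With $\mean{e^r}_\no=e^R$ and $\hat u=ag-a^2/2$, this gives
\begin{equation}\label{eq:hat}
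\begin{gathered}
Q=\mean{\tilde\ell}_\no,\qquad Q^R=\mean{\tilde\ell\,e^{\hat u}}_\no,\\
\mean{u}_k=\mean{\hat u}_k-R .
\end{gathered}
\end{equation}
Since $\mean{e^{\hat u}}_\no=1$, Eq.~\ref{eq:window} applies to $\hat u$, with the same $Q$ and $Q^R$. A window is now an interval $[g_1,g_2]$. The identity $e^{\hat u}\varphi(g)=\varphi(g-a)$ turns Eq.~\ref{eq:AB} into Eq.~\ref{eq:g12}, and
\begin{equation}
\frac1Q\int_{g_1}^{g_2}\hat u\,\varphi(g)\,dg=a\frac{\varphi(g_1)-\varphi(g_2)}{Q}-\frac{a^2}{2}<\Delta I .
\end{equation}
Subtracting $R$ gives Eq.~\ref{eq:gauss}. Applying the lower bound of Eq.~\ref{eq:window} to $\hat u$ gives its counterpart.

For the filtered first-passage engine, let $\hat x_k$ be the mean of the position at the switching time, conditioned on the readings $y_0,\dots,y_k$ in the potential $U_A$. A known delay is included by predicting ahead. Then $\hat u=2L\hat x_k+R_k$, and the demon triggers at the first $k$ for which $\hat x_k>h$. The event $k=0$ is a half-line in $g$, so the upper bound is attained. For $k>0$ and negligible overshoot, $\hat u$ takes a single value, and Eq.~\ref{eq:hat} gives
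\begin{equation}
\mean{u}_k=\Delta I(k)-R_k=2Lh .
\end{equation}
The uncorrected bound is too large by exactly $R_k$, which is $2L^2$ times the error variance of the filter.

\section{Derivation of Eqs.~\ref{eq:FTs}, \ref{eq:chain} and \ref{eq:slope}}

By Eq.~\ref{eq:Ps}, $Z_k(s)Q_k(s)=\mean{\ell_ke^{su}}_\no$. Equation~\ref{eq:basic} then gives
\begin{equation}\label{eq:cgf}
e^{\Delta I_s(k)}=\mean{e^{su}}_k ,
\end{equation}
and both relations of Eq.~\ref{eq:FTs} follow by averaging over $k$. All terms are finite for $0\le s\le1$, because $Z_k$ is convex and $Z_k(0)=Z_k(1)=1$.

By Eq.~\ref{eq:cgf}, $\Delta I_s(k)$ is convex in $s$ and vanishes at $s=0$. Hence $\Delta I_s(k)/s$ is nondecreasing. The ratio $(e^{su}-1)/s$ tends monotonically to $u$ from either side, so $\Delta I_s(k)/s\to\mean{u}_k$ as $s\to0$. This proves Eq.~\ref{eq:chain}. Since $Z_k'(0)=-W_k$, the limit reads
\begin{equation}\label{eq:deriv}
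\mean{u}_k=\frac{Q_k'(0)}{Q_k}-W_k ,
\end{equation}
with derivatives taken from the right if necessary. Multiplying by $Q_k$ and summing over $k$ gives Eq.~\ref{eq:slope}.

\section{Realization of the interpolating process}

In case (i), let $t_k$ be the time of the quench. The selection of $k$ depends only on the trajectory up to $t_k$, which without feedback is an equilibrium trajectory in $U_A$. The weight $e^{su}$ depends only on $x(t_k)$. It changes the law of this position from $e^{-U_A}$ to $e^{-U_s}$, up to normalization, where $U_s=(1-s)U_A+sU_B$ is Kirkwood's interpolation~\cite{Kirkwood}. It leaves unchanged the law of the velocity, and the law of the past given the state at $t_k$.

By microscopic reversibility, this past, read backwards, is an ordinary trajectory in $U_A$ that starts from the velocity-reversed state. This is the experiment described in the main text, and
\begin{equation}
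Z_k(s)=e^{s\Delta F}\,\frac{\int e^{-U_s}dx}{\int e^{-U_A}dx}.
\end{equation}
If $U_B$ does not depend on $k$, one set of relaxation records serves for all $k$.

In case (ii), $u$ is affine in the Gaussian process $\xi$, by Eq.~\ref{eq:u}. Weighting a Gaussian law by $e^{su}$ preserves its covariance and shifts its mean by $s$ times the covariance with $u$~\cite{CM}. Thus $P_s$ is the law of $x(t)+s\,b_k(t)$, with $x$ generated by $\Lambda_k$ without feedback. This is what a detector displaced by $-s\,b_k(t)$ sees. In this case Eq.~\ref{eq:deriv} is a form of Gaussian integration by parts~\cite{Novikov}.

The same shift can be produced by the trap. For a mass $m$ and a friction coefficient $\Gamma$, the function $m\ddot C+\Gamma\dot C+C$ vanishes for $t>0$. Because $C$ is even, it equals $2\Gamma\dot C$ for $t<0$. The mean position therefore gains exactly $s\,b_k(t)$ if the center follows
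\begin{equation}\label{eq:drive}
\lambda_s(t)=\lambda(t)+2s\Gamma\sum_{\tau_j>t}d_j\,\dot C(t-\tau_j)
\end{equation}
from the remote past. The added term decays exponentially before the first step.

\section{Derivation of Eqs.~\ref{eq:convex} and \ref{eq:rate}}

Let $\mu$ be the law of the readings under $\Lambda_k$ without feedback. It is the convolution of a Gaussian law and a log-concave law. By Pr\'ekopa's theorems~\cite{Prekopa} it is log-concave, meaning that
\begin{equation}
\mu\big(\nu E+(1-\nu)F\big)\ge\mu(E)^\nu\mu(F)^{1-\nu}
\end{equation}
for convex sets $E,F$ and $0<\nu<1$.

Let $K$ be the convex set of readings for which $k$ is selected. By the previous section, $Q_k(s)=\mu(K-s\mathbf b)$, so $\ln Q_k(s)$ is concave in $s$. It lies below its tangent at $s=0$, and Eq.~\ref{eq:deriv} gives
\begin{equation}
\ln\frac{Q_k(s)}{Q_k}\le s\,\big(\mean{u}_k+W_k\big).
\end{equation}
Adding $\ln Z_k(s)=-s(1-s)W_k$, we obtain
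\begin{equation}
\Delta I_s(k)\le s\mean{u}_k+s^2W_k .
\end{equation}
Together with Eq.~\ref{eq:chain}, this proves Eq.~\ref{eq:convex}.

In the engine of Ref.~\cite{RBP}, $k$ is a sequence of signs $c_n$. The set $K=\{c_ny_n>0\text{ for all }n\}$ is convex, and $|d_j|\le2L$. Using $|d_id_j|\le4L^2$ in Eq.~\ref{eq:Wb} gives
\begin{equation}
W_k\le2L^2M\sum_{j=-\infty}^{\infty}|C(j\Delta t)| .
\end{equation}
Averaging Eq.~\ref{eq:convex} over $k$ then gives Eq.~\ref{eq:rate}.

\end{document}
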